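\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cP}{\mathrm{(P)}}
\newcommand{\cC}{\mathrm{(C)}}
\newcommand{\cM}{\mathrm{(M)}}
\newcommand{\cPp}{(\mathrm{P}_p)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Products of classes of elements of coprime orders]{Products of conjugacy classes of elements of coprime orders and a question of Guralnick and Moret\'o}
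\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Moret\'o proved that a finite group $G$ is solvable if $x^Gy^G=(xy)^G$ for all elements $x,y\in G$ of coprime prime power orders, and they asked which groups have this property. We answer their question by giving necessary and sufficient conditions on the normal structure of $G$, and we do the same when $x$ and $y$ range over all elements of coprime orders. It follows that $G/F(G)$ is metabelian and supersolvable, so that $G$ has Fitting height at most $3$, which is best possible. We also list the Frobenius groups with the property and prove a version for a single prime. Our proofs, including a new proof of solvability, use neither the classification of finite simple groups nor the odd order theorem.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $x^G$ denote the conjugacy class of $x\in G$. A product $x^Gy^G$ of two classes always contains $(xy)^G$, and equality is a strong restriction. Arad and Herzog \cite{AH} conjectured that equality never holds for nontrivial elements of a nonabelian simple group. Guralnick and Navarro \cite{GN} proved that $[x,G]$ is solvable if the square of $x^G$ is a class. At the other extreme, Dade and Yadav \cite{DY} classified the groups in which $x^Gy^G=(xy)^G$ whenever $x$ is not conjugate to $y^{-1}$.

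Baumslag and Wiegold \cite{BW} showed that $G$ is nilpotent if and only if $o(xy)=o(x)o(y)$ for all $x,y\in G$ of coprime orders. This led Guralnick and Moret\'o \cite{GM} to study products of classes of such elements. There are two natural conditions.

\smallskip
\noindent
$\cP$: $x^Gy^G=(xy)^G$ for all $x,y\in G$ of coprime prime power orders.

\smallskip
\noindent
$\cC$: $x^Gy^G=(xy)^G$ for all $x,y\in G$ of coprime orders.

\smallskip
Both hold in nilpotent groups, and also in $S_3$ and $A_4$. We will see that $\cC$ is strictly stronger than $\cP$. Using classification results for finite simple groups, Guralnick and Moret\'o proved that a group satisfying $\cP$ is solvable \cite[Theorem B]{GM}, and in \cite[Question 4.1]{GM} they asked which groups satisfy it. Our main result answers this question for both conditions.

A group is \emph{monolithic} if it has a unique minimal normal subgroup. The first part of the answer is the following condition on $G$.

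\smallskip
\noindent
$\cM$: every monolithic quotient $X$ of $G$ has a normal Sylow subgroup $P$ such that $C_X(v)=P$ for each nontrivial element $v$ of the minimal normal subgroup of $X$.

\smallskip
Thus $X=P\rtimes H$, where $H$ is trivial or acts as a Frobenius complement on the minimal normal subgroup of $X$. The second part says how the different primes fit together. For a prime $q$, let $\Soc_q(X)$ be the product of the minimal normal subgroups of $X$ that are $q$-groups, and put
\[ D_q(X)=C_X(\Soc_q(X)). \]

\begin{theorem}\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}[$(a)$]
\item $G$ satisfies $\cP$ if and only if it satisfies $\cM$ and, for every quotient $X$ of $G$ and all distinct primes $p$ and $q$, we have $x^X=x^{D_q(X)}$ for all $x\in O_p(X)$.
\item $G$ satisfies $\cC$ if and only if it satisfies $\cM$ and, for every quotient $X$ of $G$ and every prime $q$, we have $x^X=x^{D_q(X)}$ for all $q'$-elements $x\in F(X)$.
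\end{enumerate}
\end{theorem}

Some condition on fusion has to appear here: every class-preserving automorphism of a $p$-group, inner or not, gives rise to a group satisfying $\cC$ (Example \ref{ex:fusion}).

Above the Fitting subgroup the structure is very explicit. We call a finite group \emph{admissible} if it is a direct product of groups of pairwise coprime orders, each of which is cyclic, generalized quaternion, or a semidirect product $R\rtimes B$ of a cyclic $r$-group $R$ and a cyclic $r'$-group $B$ for some prime $r$.

\begin{theorem}\label{thm:frob}
Let $G$ be a finite Frobenius group with kernel $K$ and complement $H$. Then the following are equivalent.
\begin{enumerate}[$(a)$]
\item $G$ satisfies $\cP$.
\item $G$ satisfies $\cC$.
\item $K$ has prime power order and $H$ is admissible.
\end{enumerate}
\end{theorem}

These Frobenius groups control the general case.

\begin{corol}\label{cor:structure}
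Let $G$ be a finite group satisfying $\cP$. Then the following hold.
\begin{enumerate}[$(a)$]
\item $G/F(G)$ is a subdirect product of admissible groups. In particular, it is metabelian and supersolvable, and $G$ has Fitting height at most $3$.
\item $G$ has $p$-length at most $1$ for every prime $p$.
\item $G/\Phi(G)$ is a subdirect product of groups of prime order and Frobenius groups with elementary abelian kernel and admissible complement.
\end{enumerate}
\end{corol}

The bound on the Fitting height is attained by a group of order $300$ (Example \ref{ex:height}). Under condition $\cC$, the Frattini quotient splits into one direct factor for each prime.

\begin{theorem}\label{thm:frattini}
Let $G$ be a finite group with $\Phi(G)=1$. Then $G$ satisfies $\cC$ if and only if it is a direct product of groups $W\rtimes H$, where $W$ is an elementary abelian $p$-group for a prime $p$ depending on the factor, $H$ is a $p'$-group satisfying $\cC$ that acts faithfully on $W$, and, for every $w\in W$, each conjugacy class of $C_H(w)$ is a conjugacy class of $H$.
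\end{theorem}

We obtain condition $\cM$ one prime at a time. For a fixed prime $p$, consider the following part of $\cP$.

\smallskip
\noindent
$\cPp$: $x^Gy^G=(xy)^G$ for all $p$-elements $x$ and all $p'$-elements $y$ of prime power order.

\begin{theorem}\label{thm:local}
Let $p$ be a prime and let $G$ be a finite group satisfying $\cPp$. Then $G$ is $p$-solvable and $G/O_{p'}(G)$ has a normal Sylow $p$-subgroup. Moreover, if $X$ is a monolithic quotient of $G$ whose minimal normal subgroup $V$ has order divisible by $p$, then $X$ has a normal Sylow $p$-subgroup $P$, and $C_X(v)=P$ for all $1\neq v\in V$.
\end{theorem}

This may be compared with \cite[Theorem 4.2]{GM}, which assumes the condition for two odd primes $p$ and $q$ and concludes that no composition factor has order divisible by $pq$. Theorem \ref{thm:local} includes the prime $2$, and its proof is elementary. The main point is that if $y$ is a commutator $[x,u]$, then $xy$ is conjugate to $x$, so the equation $x^Gy^G=(xy)^G$ forces $x^G$ to be a union of cosets of the normal closure of $y$. Cosets lying in a single class go back to Camina \cite{Camina} and are studied in \cite{GN, QT}.

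\medskip
\noindent
\textbf{Notation.} All groups are finite. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and $x^D=\{x^d:d\in D\}$ for a subgroup $D$. The Fitting and Frattini subgroups of $G$ are $F(G)$ and $\Phi(G)$. For a prime $p$, the $p$-part and $p'$-part of an element $g$ are $g_p$ and $g_{p'}$, and the same notation is used for positive integers. An element acts \emph{fixed-point-freely} on a group if it fixes only the identity.

\section{Preliminaries}

Besides the Schur--Zassenhaus theorem and Maschke's theorem, we use the following classical results.

\begin{lem}\label{lem:classical}
Let $G$ be a finite group and let $p$ be a prime.
\begin{enumerate}[$(a)$]
\item \emph{(Frobenius, \cite[Theorem 5.26]{Isaacs})} If $G$ has no normal $p$-complement, then $N_G(R)/C_G(R)$ is not a $p$-group for some $p$-subgroup $R$.
\item \emph{(Hall--Higman, \cite[Theorem 3.21]{Isaacs})} If $G$ is $\pi$-separable and $O_{\pi'}(G)=1$, then $C_G(O_\pi(G))\leq O_\pi(G)$.
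\item \emph{(Burnside, Thompson, \cite[Chapter 6]{Isaacs})} The Sylow subgroups of a Frobenius complement are cyclic or generalized quaternion, and a Frobenius kernel is nilpotent.
\item \emph{(Gasch\"utz, \cite[III.4.4 and III.4.5]{Huppert})} If $G$ is solvable and $\Phi(G)=1$, then $F(G)$ is the product of the minimal normal subgroups of $G$ and has a complement in $G$.
\end{enumerate}
\end{lem}

Note that $x^Gy^G=y^Gx^G$, and that $x^Gy^G=(xy)^G$ holds precisely when $x^Gy^G$ is a single class. So in checking it we may interchange $x$ and $y$, or replace either of them by a conjugate.

\begin{lem}\label{lem:closure}
Each of the conditions $\cP$, $\cC$, $\cPp$ and $\cM$ is inherited by quotients, and $\cC$ is inherited by direct products.
\end{lem}

\begin{proof}
For a set of primes $\pi$, every $\pi$-element of a quotient of $G$ is the image of a $\pi$-element of $G$. This proves the assertion for $\cP$, $\cC$ and $\cPp$, and it is clear for $\cM$. In a direct product, classes are multiplied componentwise, and corresponding components of elements of coprime orders have coprime orders.
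\end{proof}

\begin{lem}\label{lem:fitting}
Let $G$ be a finite group and let $x,y\in F(G)$ have coprime orders. Then $C_G(xy)=C_G(x)\cap C_G(y)$, and the following are equivalent:
\[ x^Gy^G=(xy)^G;\qquad |(xy)^G|=|x^G|\,|y^G|;\qquad G=C_G(x)C_G(y). \]
\end{lem}

\begin{proof}
As $F(G)$ is nilpotent, each $a\in x^G$ commutes with each $b\in y^G$. Thus $a$ and $b$ are the $\pi$-part and the $\pi'$-part of $ab$, where $\pi$ is the set of primes dividing $o(x)$. This gives the first assertion and shows that $|x^Gy^G|=|x^G|\,|y^G|$. Finally, subgroups $A$ and $B$ of $G$ satisfy $|G:A\cap B|=|G:A|\,|G:B|$ if and only if $G=AB$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $N$ be a normal subgroup of a finite group $G$ and let $x,y\in G$ with $C_N(xy)=1$. Then $x^Gy^G$ is a class of $G$ if and only if its image is a class of $G/N$.
\end{lem}

\begin{proof}
Put $g=xy$. Then $g^N\subseteq gN$ and $|g^N|=|N|$, so $g^N=gN$. Hence $g^G$ is the full preimage of the class of $gN$, and the lemma follows.
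\end{proof}

\begin{lem}\label{lem:monolith}
Let $U/L$ be a chief factor of a finite group $G$ and let $M\unlhd G$ be maximal subject to $M\cap U=L$. Then $G/M$ is monolithic, and its minimal normal subgroup $UM/M$ is $G$-isomorphic to $U/L$.
\end{lem}

\begin{proof}
If $M<K\unlhd G$, then $K\cap U>L$ and so $U\leq K$. Also $UM/M\cong U/(U\cap M)$.
\end{proof}

The next lemma is our main tool. The step from $Ky=K$ to $KN=K$ in its proof is the one used by Quan and Tong-Viet in \cite[Lemma 2.9]{QT}.

\begin{lem}\label{lem:key}
Let $G$ be a finite group, let $s$ be a prime, and let $x\in G$ normalize an $s$-subgroup $R$. Suppose that $x^Gy^G=(xy)^G$ for all $s$-elements $y\in G$. Then $xN\subseteq x^G$, where $N$ is the normal closure of $[R,x]$ in $G$.
\end{lem}

\begin{proof}
Put $K=x^G$ and $S=\{g\in G:Kg=K\}$. Then $S$ is a subgroup, and it is normal because $K$ is invariant under conjugation. Let $u\in R$ and $y=[x,u]$. Then $y\in R$ is an $s$-element and $xy=x^u$. Hence $Ky\subseteq x^Gy^G=K$, and so $y\in S$. These commutators generate $[R,x]$, so $N\leq S$ and $xN\subseteq KN=K$.
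\end{proof}

If $x$ is a $p$-element and $xN\subseteq x^G$ for a normal subgroup $N$, then $N$ is known to have a normal $p$-complement; see \cite{GN}. We only need the following special case, which has a short direct proof.

\begin{lem}\label{lem:pprime}
Let $G$ be a finite $p$-solvable group and let $N\unlhd G$ be generated by $p'$-elements. If $xN\subseteq x^G$ for some $p$-element $x$, then $N$ is a $p'$-group.
\end{lem}

\begin{proof}
Suppose not. The subgroup $U$ generated by the $p$-elements of $N$ is then a nontrivial normal subgroup of $G$. Let $U/L$ be a chief factor of $G$. It is generated by $p$-elements, so it is an elementary abelian $p$-group. The hypotheses pass to $G/L$, and we may assume that $L=1$.

By the Schur--Zassenhaus theorem, $N=U\rtimes R$ for a $p'$-group $R$, and $G=UH$ with $H=N_G(R)$. Since $N$ is generated by $p'$-elements, $R$ does not centralize $U$. So the normal subgroup $C_U(R)=U\cap Z(N)$ of $G$ is trivial, and $H\cap U=C_U(R)=1$.

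Let $h$ be the unique element of $H\cap xU$. Then $h$ is conjugate to $x$, and $hU\subseteq h^G$. If $h^{ku}\in hU$ with $k\in H$ and $u\in U$, then $h^k\in H\cap hU$, so $h^k=h$. Therefore $hU=h^U$ and $C_U(h)=1$. This is impossible for a $p$-element acting on a nontrivial $p$-group.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

We first prove $p$-solvability and then treat monolithic groups.

\begin{prop}\label{prop:psolvable}
Let $G$ be a finite group satisfying $\cPp$. Then $G$ is $p$-solvable.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:closure}, we may assume that $G$ has a minimal normal subgroup $V$ that is neither a $p$-group nor a $p'$-group. A normal $p$-complement of $V$ would be normal in $G$, so $V$ has none. By Lemma \ref{lem:classical}(a), there are a $p$-subgroup $R\leq V$, a prime $q\neq p$ and a $q$-element $y\in N_V(R)$ with $[R,y]\neq1$. The normal closure of $[R,y]$ in $G$ is $V$. Lemma \ref{lem:key} now gives $1\in V=yV\subseteq y^G$, a contradiction.
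\end{proof}

Applying this for every prime already shows that a group satisfying $\cP$ is solvable.

\begin{prop}\label{prop:monolithic}
Let $G$ be a finite monolithic group satisfying $\cPp$, and suppose that $p$ divides the order of its minimal normal subgroup $V$. Then $G$ has a normal Sylow $p$-subgroup $P$, and $C_G(v)=P$ for all $1\neq v\in V$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:psolvable}, $G$ is $p$-solvable. Thus $V$ is a $p$-group and $O_{p'}(G)=1$.

\smallskip
\textbf{Claim 1.} If a $p$-element $x$ normalizes a $q$-subgroup $R$, where $q\neq p$, then $[R,x]=1$.
\smallskip

The normal closure $N$ of $[R,x]$ is generated by $q$-elements, and $xN\subseteq x^G$ by Lemma \ref{lem:key}. By Lemma \ref{lem:pprime}, $N\leq O_{p'}(G)=1$.

\smallskip
\textbf{Claim 2.} $P=O_p(G)$ is a Sylow $p$-subgroup of $G$.
\smallskip

Write $\overline G=G/P$ and let $K$ be the preimage of $O_{p'}(\overline G)$ in $G$. Let $m$ be the index in $\overline K$ of the centralizer in $\overline K$ of a Sylow $p$-subgroup of $\overline G$. This is a $p'$-number, and it does not depend on the choice of the Sylow subgroup.

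Let $q\neq p$ be a prime, let $R$ be a Sylow $q$-subgroup of $K$, and let $S$ be a Sylow $p$-subgroup of $N_G(R)$. By the Frattini argument, $G=KN_G(R)$. As $\overline K$ is a $p'$-group, $\overline S$ is a Sylow $p$-subgroup of $\overline G$. By Claim 1, it centralizes the Sylow $q$-subgroup $\overline R$ of $\overline K$, so $q\nmid m$. Hence $m=1$. Since $O_p(\overline G)=1$, Lemma \ref{lem:classical}(b) gives $\overline S\leq C_{\overline G}(\overline K)\leq\overline K$, and so $\overline S=1$.

\smallskip
\textbf{Claim 3.} $C_G(v)=P$ for all $1\neq v\in V$.
\smallskip

As $Z(P)$ is a nontrivial normal subgroup of $G$, it contains $V$. Thus $P\leq C_G(v)$. If this containment is proper, then $C_G(v)$ contains a nontrivial $q$-element $y$ for some prime $q\neq p$. By Lemma \ref{lem:classical}(b), $[P,y]\neq1$, so the normal closure of $[P,y]$ contains $V$. By Lemma \ref{lem:key}, $yv$ is conjugate to $y$. But $p$ divides $o(yv)$, a contradiction.
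\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
By Lemma \ref{lem:closure} and Propositions \ref{prop:psolvable} and \ref{prop:monolithic}, it remains to show that $G$ has a normal Sylow $p$-subgroup when $O_{p'}(G)=1$. In this case each minimal normal subgroup $V$ of $G$ is a $p$-group. Choose $M_V\unlhd G$ maximal subject to $M_V\cap V=1$. By Lemma \ref{lem:monolith} and Proposition \ref{prop:monolithic}, $G/M_V$ has a normal Sylow $p$-subgroup. The intersection of the subgroups $M_V$ contains no minimal normal subgroup, so it is trivial. Hence $G$ embeds in $\prod_V G/M_V$, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:local}, condition $\cP$ implies $\cM$. In this section we determine when $x^Gy^G$ is a class in an arbitrary group satisfying $\cM$.

For $g\in G$, let $N(g)$ be the last term of the lower central series of $\la g^G\ra$. This is a normal subgroup of $G$, and for $M\unlhd G$ we have $gM\in F(G/M)$ if and only if $N(g)\leq M$.

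\begin{lem}\label{lem:chief}
Let $G$ be a finite group satisfying $\cM$, let $U/L$ be a chief factor of $G$ and let $g\in G$. Then $U/L$ is abelian, and $g$ acts on it either trivially or fixed-point-freely. If $U\leq N(g)$, then $g$ acts fixed-point-freely.
\end{lem}

\begin{proof}
Choose $M$ as in Lemma \ref{lem:monolith}, and let $P$ be the normal Sylow subgroup of $G/M$ given by $\cM$. Then $UM/M\leq Z(P)$. The element $g$ acts trivially on $UM/M$ if $gM\in P$, and fixed-point-freely otherwise. In the first case $N(g)\leq M$, and so $U\not\leq N(g)$.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $G$ be a finite group satisfying $\cM$ and let $x,y\in G$ have coprime orders. Put $N=N(x)N(y)$. Then $xN$ and $yN$ lie in $F(G/N)$, and $x^Gy^G$ is a class of $G$ if and only if its image is a class of $G/N$.
\end{prop}

\begin{proof}
The first assertion is clear. Take a chief series of $G$ through $N(x)$ and $N$, and let $V$ be one of its factors below $N$. If $V$ lies below $N(x)$, then $x$ acts nontrivially on $V$ by Lemma \ref{lem:chief}. Otherwise $V$ is $G$-isomorphic to a chief factor below $N(y)$, and $y$ acts nontrivially on $V$. The automorphisms of $V$ induced by $x$ and $y$ have coprime orders and are not both trivial, so their product is nontrivial. By Lemma \ref{lem:chief} again, $xy$ acts fixed-point-freely on $V$. As this holds for each such $V$, we have $C_N(xy)=1$. Now apply Lemma \ref{lem:lift}.
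\end{proof}

This reduces the problem to elements of the Fitting subgroup, which we handle by means of the subgroups $D_q(X)$.

\begin{lem}\label{lem:D}
Let $X$ be a finite group satisfying $\cM$, let $q$ be a prime and put $D=D_q(X)$.
\begin{enumerate}[$(a)$]
\item There is an element $w\in\Soc_q(X)$ with $C_X(w)=D$.
\item Every orbit of $D$ on $O_q(X)$ has $q$-power length.
\item If $x\in F(X)$ is a $q'$-element with $x^X=x^D$ and $y\in O_q(X)$, then $|x^X|\,|y^X|_{q'}$ divides $|(xy)^X|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\Soc_q(X)=V_1\times\cdots\times V_n$, where $n\geq 0$ and each $V_i$ is a minimal normal subgroup. Choose $1\neq v_i\in V_i$ and put $w=v_1\cdots v_n$. By Lemma \ref{lem:chief},
\[ C_X(w)=\bigcap_i C_X(v_i)=\bigcap_i C_X(V_i)=D. \]

(b) Let $z\in D$ be a $q'$-element. By Lemma \ref{lem:chief}, $N(z)$ contains no minimal normal $q$-subgroup of $X$, so $O_q(X)\cap N(z)=1$. The images of $z$ and $O_q(X)$ lie in $F(X/N(z))$ and have coprime orders, so they commute. Thus $[O_q(X),z]\leq O_q(X)\cap N(z)=1$. It follows that $D$ induces a $q$-group of automorphisms on $O_q(X)$.

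(c) Let $\Omega$ be the set of $D$-orbits on $y^X$. Since $D\unlhd X$, these orbits all have the same length, which is a power of $q$ by (b). Hence $|y^X|_{q'}$ divides $|\Omega|$. The hypothesis gives $X=C_X(x)D$, so $C_X(x)$ is transitive on $\Omega$. The stabilizer of $y^D$ in $C_X(x)$ contains $C_X(x)\cap C_X(y)=C_X(xy)$. Therefore $|\Omega|$ divides $|C_X(x):C_X(xy)|=|(xy)^X|/|x^X|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
We prove the two parts together. Suppose first that $G$ satisfies $\cP$ in case (a), or $\cC$ in case (b). Then $G$ satisfies $\cM$ by Theorem \ref{thm:local}. Let $X$, $q$ and $x$ be as in the statement, and take $w$ as in Lemma \ref{lem:D}(a). By Lemma \ref{lem:closure}, $x^Xw^X$ is a class. Lemma \ref{lem:fitting} gives $X=C_X(x)C_X(w)=C_X(x)D_q(X)$, and so $x^X=x^{D_q(X)}$.

Conversely, suppose that $G$ satisfies $\cM$ and the fusion condition in (a) or in (b). Let $X$ be a quotient of $G$ and let $g\in F(X)$. In case (a), assume that $o(g)$ has at most two prime divisors. We claim that
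\begin{equation}\label{eq:size}
|g^X|=\prod_{p}|(g_p)^X|.
\end{equation}
Let $n$ denote the right-hand side. Since $g$ is the product of its $p$-parts, $|g^X|\leq n$. We use induction on the number of prime divisors of $o(g)$, and we may assume that there are at least two. Let $q$ be one of them. The fusion condition applies to $g_{q'}$, so by Lemma \ref{lem:D}(c) and the inductive hypothesis, $|g^X|$ is divisible by
\[ |(g_{q'})^X|\,|(g_q)^X|_{q'}=\frac{n}{|(g_q)^X|_q}. \]
For two different choices of $q$, these numbers have least common multiple $n$. This proves \eqref{eq:size}.

Now let $x,y\in G$ have coprime orders, which are prime powers in case (a). Put $X=G/N(x)N(y)$ and let $a,b\in F(X)$ be the images of $x$ and $y$. Applying \eqref{eq:size} to $a$, $b$ and $ab$, we obtain $|(ab)^X|=|a^X|\,|b^X|$. By Lemma \ref{lem:fitting}, $a^Xb^X$ is a class of $X$. By Proposition \ref{prop:reduction}, $x^Gy^G$ is a class of $G$.
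\end{proof}

\section{Frobenius groups and Frattini quotients}

We begin with a result that covers all Frobenius complements.

\begin{prop}\label{prop:admissible}
Let $H$ be a finite group whose Sylow subgroups are cyclic or generalized quaternion. If $H$ satisfies $\cP$, then $H$ is admissible. Conversely, every admissible group satisfies $\cC$.
\end{prop}

\begin{proof}
Suppose that $H$ satisfies $\cP$. Let $r$ be a prime divisor of $|H|$ and put $X=H/O_{r'}(H)$. By Theorem \ref{thm:local} and Lemma \ref{lem:classical}(b), $X$ has a normal Sylow $r$-subgroup $R$ with $C_X(R)\leq R$. If $r=2$, then the unique involution of $R$ is central in $X$ and generates its unique minimal normal subgroup, so $X=R$ by $\cM$. If $r$ is odd, then $R$ is cyclic and $X/R$ embeds in the cyclic group $\Aut(R)$. In both cases $H/O_{r',r}(H)$ is cyclic, and so $H'\leq\bigcap_r O_{r',r}(H)=F(H)$.

Let $\sigma$ be the set of primes $r$ for which $X\neq R$. These primes are odd. A nontrivial $r'$-automorphism of a cyclic $r$-group is fixed-point-free, so $R\leq X'$ for $r\in\sigma$. Hence $H'$ contains a Sylow $r$-subgroup $R_r$ of $H$, and $R_r\unlhd H$ because $H'$ is nilpotent. Put $A=\prod_{r\in\sigma}R_r$. The group $H/A$ has a normal $r$-complement for every prime $r$, so $H=A\rtimes B$ with $B$ nilpotent. Let $T$ be a Sylow subgroup of $B$.

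Suppose that $T$ is cyclic, and let $r,s\in\sigma$ be distinct. Applying Lemma \ref{lem:fitting} to generators of $R_r$ and $R_s$ gives $H=C_H(R_r)C_H(R_s)$. Thus $T=C_T(R_r)C_T(R_s)$. As the subgroups of $T$ form a chain, $T$ centralizes $R_r$ or $R_s$. So $T$ acts nontrivially on at most one of the groups $R_r$.

Suppose that $T$ is generalized quaternion and that $T_0=C_T(R_r)<T$ for some $r\in\sigma$. The group $Y=R_rB$ is isomorphic to a quotient of $H$, so it satisfies $\cP$, and $T_0\unlhd Y$. Since $T/T_0$ is cyclic and $T$ is not, there is an element $x\in T_0\setminus\Phi(T)$. In a generalized quaternion group such an element satisfies $C_T(x)=\la x\ra$, so $C_T(x)\leq T_0$. If $y$ generates $R_r$, then $x,y\in F(Y)$, and both $C_Y(x)$ and $C_Y(y)$ lie in the proper subgroup $R_rT_0O_{2'}(B)$. This contradicts Lemma \ref{lem:fitting}. Hence $T$ centralizes $A$.

For $r\in\sigma$, let $B_r$ be the product of the Sylow subgroups of $B$ that act nontrivially on $R_r$. Then $B_r$ is cyclic, and $H$ is the direct product of the groups $R_rB_r$ and the remaining Sylow subgroups of $B$. Thus $H$ is admissible.

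For the converse, note that abelian groups and groups of prime power order satisfy $\cC$. By Lemma \ref{lem:closure}, it suffices to consider $H=R\rtimes B$, where $R$ is a cyclic $r$-group and $B$ is a cyclic $r'$-group. Let $x,y\in H$ have coprime orders. If one of them acts nontrivially on $R$, then $xy$ induces a nontrivial $r'$-automorphism of $R$, so $C_R(xy)=1$. As $H/R$ is abelian, $x^Hy^H$ is a class by Lemma \ref{lem:lift}. Otherwise $x,y\in R\times C_B(R)$. One of them is an $r'$-element, so it lies in $C_B(R)\leq Z(H)$, and again $x^Hy^H$ is a class.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:frob}}]
Clearly (b) implies (a). Assume (a). Then $H\cong G/K$ is admissible by Lemma \ref{lem:classical}(c) and Proposition \ref{prop:admissible}. Also $K\leq F(G)$. If $K$ had nontrivial elements $x$ and $y$ of coprime prime power orders, then Lemma \ref{lem:fitting} would give $G=C_G(x)C_G(y)\subseteq K$. So (c) holds.

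Assume (c), and let $x,y\in G$ have coprime orders. If $xy\notin K$, then $C_K(xy)=1$, and $x^Gy^G$ is a class by Proposition \ref{prop:admissible} and Lemma \ref{lem:lift}. If $xy\in K$, then $xK$ and $yK$ are mutually inverse and have coprime orders, so $x,y\in K$. As $K$ has prime power order, one of $x$ and $y$ is trivial. Thus (b) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:structure}}]
By Theorem \ref{thm:local}, $G$ is solvable and satisfies $\cM$, and (b) holds.

If $g\in G$ centralizes every minimal normal subgroup, then $N(g)=1$ by Lemma \ref{lem:chief}, so $g\in F(G)$. Hence $F(G)=\bigcap_V C_G(V)$, where $V$ runs over the minimal normal subgroups of $G$. By Lemma \ref{lem:chief}, each $G/C_G(V)$ is trivial or a Frobenius complement, so it is admissible by Proposition \ref{prop:admissible}. Admissible groups are direct products of metacyclic groups, and (a) follows.

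Finally, $G/\Phi(G)$ is a subdirect product of the groups $X=G/\bigcap_{g\in G}M^g$, where $M$ runs over the maximal subgroups of $G$. Each $X$ is a solvable primitive group, so it is monolithic with a self-centralizing minimal normal subgroup $V$. By $\cM$, we have $C_X(v)=C_X(V)=V$ for all $1\neq v\in V$. Thus $X$ has prime order or is a Frobenius group with kernel $V$, and (c) follows from Theorem \ref{thm:frob}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:frattini}}]
Suppose that $G$ satisfies $\cC$. Put $W_p=\Soc_p(G)$ and $H_p=G/D_p(G)$. By Lemma \ref{lem:classical}(d), $F(G)=\prod_pW_p$ has a complement in $G$, and $\bigcap_pD_p(G)=F(G)$ as in the previous proof. Using Lemma \ref{lem:D}(a), choose $w_p\in W_p$ with $C_G(w_p)=D_p(G)$, and let $g=\prod_p w_p$. Repeated use of Lemma \ref{lem:fitting} gives
\[ |G:F(G)|=|g^G|=\prod_p|(w_p)^G|=\prod_p|H_p|. \]
So the natural embedding $G/F(G)\to\prod_pH_p$ is onto, and $G\cong\prod_p(W_p\rtimes H_p)$.

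Consider one factor $E=W\rtimes H$, with $W=W_p$ and $H=H_p$. Both $E$ and $H$ satisfy $\cC$. By Lemma \ref{lem:chief}, each element of $H$ acts trivially or fixed-point-freely on each irreducible summand of $W$. Hence $H$ is a $p'$-group, and $D=C_H(w)$ is normal in $H$ for every $w\in W$. Let $h\in D$ and $a\in H$. By $\cC$, some element of $E$ conjugates $wh$ to $wh^a$. Both of these have $p$-part $w$, so the conjugating element lies in $C_E(w)=WD$. Reducing modulo $W$, we get $h^a\in h^D$. Thus $h^H=h^D$, as required.

For the converse, by Lemma \ref{lem:closure} it suffices to show that a group $E=W\rtimes H$ as in the statement satisfies $\cC$. Write $W=V_1\times\cdots\times V_n$ with each $V_i$ irreducible under $H$. The subgroups $C_H(w)$ are normal in $H$, so $C_H(v)=C_H(V_i)$ for $1\neq v\in V_i$. Thus each element of $H$ acts trivially or fixed-point-freely on each $V_i$.

Let $x,y\in E$ have coprime orders, where $x$ is a $p'$-element. Replacing them by conjugates, we may assume that $x=h\in H$ and $y=wk$, with $w\in W$ and $k\in C_H(w)$. Let $U$ be the product of those $V_i$ on which $h$ or $k$ acts nontrivially, and let $W_0$ be the product of the others. Since $h$ and $k$ have coprime orders, $C_U(xy)=C_U(hk)=1$. By Lemma \ref{lem:lift}, we may work in $E/U\cong W_0\rtimes H$, replacing $w$ by its component in $W_0$.

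All conjugates of $h$ and $k$ now centralize $W_0$. So every element of the product of the classes of $x$ and $y$ is conjugate to $wh^ak$ for some $a\in H$. Put $D=C_H(w)$. As $H$ satisfies $\cC$ and $hk\in D$, we have $h^ak\in(hk)^H=(hk)^D$. Therefore $wh^ak$ is conjugate to $whk=xy$.
\end{proof}

We end with examples that show the limits of these results.

\begin{exa}\label{ex:height}
The group $\SL_2(5)$ has a subgroup $H\cong C_3\rtimes C_4$ that is not nilpotent. A nontrivial $5'$-element of $\SL_2(5)$ does not have the eigenvalue $1$, so $G=\mathbb F_5^2\rtimes H$ is a Frobenius group of order $300$. It satisfies $\cC$ by Theorem \ref{thm:frob}, and its Fitting height is $3$.
\end{exa}

\begin{exa}\label{ex:PnotC}
Condition $\cP$ does not imply $\cC$. Let $G=(C_3\times C_5\times C_7)\rtimes T$, where $T\cong C_2\times C_2$ acts on the three factors by inversion, with three different kernels of order $2$. Two elements of different odd prime orders have different centralizers of index $2$, so the product of their classes is a class by Lemma \ref{lem:fitting}. Next, let $t\in T$ be an involution, let $N$ be the product of the two factors that it inverts, and let $x$ have odd prime order. Then $C_N(xt)=1$ and $tN$ is central in $G/N$, so $x^Gt^G$ is a class by Lemma \ref{lem:lift}. Hence $G$ satisfies $\cP$. However, if $o(x)=15$ and $o(y)=7$, then $|x^G|\,|y^G|=8$ and $|(xy)^G|=4$.
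\end{exa}

\begin{exa}\label{ex:notfrob}
A monolithic group satisfying $\cC$ need not be a Frobenius group or have prime power order. Let $P=\la a,b\ra$ be extraspecial of order $p^3$ and exponent $p$, with $p$ odd. Let $t$ be the automorphism that inverts $a$ and fixes $b$, and put $G=P\rtimes\la t\ra$. Then $G$ is monolithic, and it is not a Frobenius group. Every element outside $P$ acts fixed-point-freely on $N=\la a,Z(P)\ra$, and $G/N$ is abelian. So $G$ satisfies $\cC$ by Lemma \ref{lem:lift}.
\end{exa}

\begin{exa}\label{ex:fusion}
Let $P$ be a $p$-group and let $P_0\unlhd P$ with $P/P_0$ cyclic. Choose a prime $q\neq p$ such that $|P:P_0|$ divides $q-1$, and let $G=C_q\rtimes P$, where $P$ acts with kernel $P_0$. Every monolithic quotient of $G$ is a $p$-group or is isomorphic to $C_q\rtimes(P/P_0)$, so $G$ satisfies $\cM$. Let $x\in P$ and $1\neq y\in C_q$. If $x\notin P_0$, then $x^Gy^G$ is a class by Lemma \ref{lem:lift}. If $x\in P_0$, then by Lemma \ref{lem:fitting} it is a class if and only if $P=C_P(x)P_0$. As only two primes are involved, $\cP$ and $\cC$ are equivalent here, and they hold if and only if $P$ stabilizes every conjugacy class of $P_0$.

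Taking $P$ dihedral of order $8$ and $P_0$ cyclic of order $4$ shows that $\cM$ does not imply $\cP$. On the other hand, a class-preserving automorphism $\alpha$ of a $p$-group $P_0$ acts trivially on $P_0/\Phi(P_0)$, so it has $p$-power order, and $P=P_0\rtimes\la\alpha\ra$ yields a group satisfying $\cC$. Burnside \cite{Burnside} showed that $\alpha$ need not be inner.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AH} Z. Arad and M. Herzog (eds.), \emph{Products of conjugacy classes in groups}, Lecture Notes in Mathematics 1112, Springer, Berlin, 1985.

\bibitem{BW} B. Baumslag and J. Wiegold, A sufficient condition for nilpotency in a finite group, arXiv:1411.2877.

\bibitem{Burnside} W. Burnside, On the outer isomorphisms of a group, \emph{Proc. London Math. Soc.} (2) \textbf{11} (1913), 40--42.

\bibitem{Camina} A.R. Camina, Some conditions which almost characterize Frobenius groups, \emph{Israel J. Math.} \textbf{31} (1978), 153--160.

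\bibitem{DY} E.C. Dade and M.K. Yadav, Finite groups with many product conjugacy classes, \emph{Israel J. Math.} \textbf{154} (2006), 29--49.

\bibitem{GM} R.M. Guralnick and A. Moret\'o, Conjugacy classes, characters and products of elements, \emph{Math. Nachr.} \textbf{292} (2019), 1315--1320; arXiv:1807.03550.

\bibitem{GN} R.M. Guralnick and G. Navarro, Squaring a conjugacy class and cosets of normal subgroups, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 1939--1945.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Isaacs} I.M. Isaacs, \emph{Finite group theory}, Graduate Studies in Mathematics 92, American Mathematical Society, Providence, RI, 2008.

\bibitem{QT} T.T.H. Quan and H.P. Tong-Viet, Some generalizations of Camina pairs and orders of elements in cosets, arXiv:2508.13056.

\end{thebibliography}

\end{document}
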